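# The Martin boundary of a stratified medium is the boundary of a convex set

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the full and the minimal Martin boundary of every subcritical, uniformly elliptic operator on $\mathbb R^{d+1}$ whose bounded measurable coefficients depend on one coordinate. They are, respectively, the boundary and the set of extreme points of a compact convex set defined by an ordinary differential equation. This extends a theorem of Franceschi, Kourkova and Petit from two homogeneous half-planes to arbitrary stratifications in every dimension. For their model we remove the restrictions on the drifts and on the skew vector, and we prove the two hypotheses under which their general result was stated.

## 1. Introduction

### 1.1 Previous results

Franceschi, Kourkova and Petit [FKP] study the planar diffusion $X=(A,B)$ given by
$$dX_t=\Sigma(B_t)^{1/2}dW_t+\mu(B_t)\,dt+q\,dL^0_t(B).\tag{1}$$
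Here $(\Sigma,\mu)=(\Sigma^\pm,\mu^\pm)$ is constant on each half-plane $\{\pm b>0\}$, $L^0$ is symmetric local time, and $q=(q_1,q_2)$ with $|q_2|<1$. They compute exact asymptotics of the Green function in all directions. They deduce that the Martin boundary is a circle in which only two arcs are minimal [FKP, Theorem 7].

That theorem assumes that both drifts point away from the interface, that $q$ is the one vector giving the generator $\frac12\nabla\cdot(\Sigma\nabla)+\mu\cdot\nabla$, and that the two layers have distinct branch points. For other $q$, their Theorem 10 is conditional on two unproved hypotheses about the process and its transition density. It also excludes a pole at a branch point.

Murata and Tsuchida found the Martin compactification for periodic operators [MT1]. They also found it for classes of planar Schrödinger operators with potential $V_1(x_1)+V_2(x_2)$, where non-minimal points occur too [MT2]. For random walks, the Ney–Spitzer theorem [NS] has been extended to half-spaces [I1, I2] and to Markov-additive chains with finitely many internal states [Du, Ba]. I know of no earlier description of the full Martin boundary for a general stratified medium.

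### 1.2 Arbitrary stratified media

Let $d\ge1$. Write points of $\mathbb R^d\times\mathbb R$ as $v=(a,b)$ and $w=(a_0,b_0)$. The indices 1 and 2 denote horizontal and vertical blocks. Consider
$$L=\operatorname{div}(M(b)\nabla)+\beta(b)\cdot\nabla+U(b),\qquad \zeta\cdot M(b)\zeta\ge2\kappa|\zeta|^2,\tag{2}$$
with $\kappa>0$ and real, bounded, measurable coefficients. Nothing is assumed about their behaviour as $b\to\pm\infty$.

The matrix $M$ need not be symmetric. So non-divergence operators are included: divide by the coefficient of $\partial_b^2$ and put all mixed terms into $M_{12}$.

The operator is *subcritical* if it has a positive minimal Green function $g$. Put $\mathcal M_v(w)=g(w,v)/g(0,v)$. The *Martin boundary* is the set of locally uniform limits of $\mathcal M_v$ as $|v|\to\infty$.

For $x\in\mathbb R^d$ we have $L(e^{x\cdot a}u(b))=e^{x\cdot a}L_xu$, where
$$L_xu=\big(M_{22}u'+(M_{21}x)u\big)'+(x\cdot M_{12}+\beta_2)u'+(x\cdot M_{11}x+\beta_1\cdot x+U)u.\tag{3}$$
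Call $M_{22}u'+(M_{21}x)u$ the *flux* of $u$. Let $u_{x,p}$ solve $L_xu=0$ with value $1$ and flux $p$ at $b=0$. Define
$$h_{x,p}(a,b)=e^{x\cdot a}u_{x,p}(b),\qquad \mathcal C=\{(x,p)\in\mathbb R^{d+1}:u_{x,p}>0\text{ on }\mathbb R\}.$$
Let $K$ be the projection of $\mathcal C$ to $\mathbb R^d$. The fibre over $x\in K$ is an interval $[p^-(x),p^+(x)]$. Write $u_x^\pm$ and $h_x^\pm$ for the functions at its endpoints.

**Theorem 1.** *Let $L$ be subcritical. Then $\mathcal C$ is nonempty, compact and convex. The map $\xi\mapsto h_\xi$ is a homeomorphism from the boundary of $\mathcal C$ in $\mathbb R^{d+1}$ onto the Martin boundary. It maps the extreme points of $\mathcal C$, which are the points $(x,p^\pm(x))$, onto the minimal Martin boundary. There are two cases.*

1. *$K$ is a point. The Martin boundary is a point or a segment.*
2. *$K$ is strictly convex with nonempty interior. The Martin boundary is a $d$-sphere. Its non-minimal points are exactly the $h_{x,p}$ with $x\in\partial K$ and $p^-(x)<p<p^+(x)$.*

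Put $\Lambda(x,b)=\log u_x^\pm(b)$ for $\pm b\ge0$, and
$$\Phi_v(x)=x\cdot a+\Lambda(x,b),\qquad I(v)=\max_K\Phi_v=\max_{\xi\in\mathcal C}\log h_\xi(v).$$
For $v\ne0$ the maximiser $x(v)\in K$ is unique (Section 3). Let $P_x^\pm$ be the flux of $u_x^\pm$ divided by $u_x^\pm$, and let $D_x=P_x^+-P_x^-$.

**Theorem 2.** *In case 2, the following hold as $|v|\to\infty$.*

*(a) $\log g(0,v)=-I(v)+o(|v|)$, uniformly in the direction.*

*(b) If $x(v)\to x$, every limit point of $\mathcal M_v$ has the form $h_{x,p}$.*

*(c) If $x=x(v)$ stays in a compact subset of $\operatorname{int}K$ and $\pm b>0$, then, uniformly for bounded $w$,*
$$g(w,v)\sim\frac{h_x^\pm(w)\,e^{-I(v)}}{D_x(b)\sqrt{\det\big(-2\pi\nabla_x^2\Lambda(x,b)\big)}}.\tag{4}$$
*The denominator is of order $|v|^{d/2}$.*

### 1.3 Two layers

Now take (1) in $\mathbb R^d\times\mathbb R$, with any positive definite $\Sigma^\pm$, any $\mu^\pm$, and any $q\in\mathbb R^d\times(-1,1)$. Put $m_\pm=(1\pm q_2)/2$ and $\rho(b)=2m_\pm/\Sigma_{22}^\pm$ for $\pm b>0$. Define
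$$y_\pm(x)=-\frac{\Sigma^\pm_{21}x+\mu_2^\pm}{\Sigma_{22}^\pm},\qquad \chi_\pm(x)=m_\pm^2\Big(y_\pm(x)^2-\frac{x\cdot\Sigma_{11}^\pm x+2\mu_1^\pm\cdot x}{\Sigma_{22}^\pm}\Big),$$
$$\ell(x)=m_-y_-(x)-m_+y_+(x)-q_1\cdot x,\qquad D=\ell+\sqrt{\chi_+}+\sqrt{\chi_-}.$$
The polynomials $\chi_\pm$ have negative definite quadratic parts.

**Theorem 3.** *(a) The process $X$ is strong Markov. Its transition density is $\rho(b)$ times a continuous function, and it satisfies the Gaussian bound (6) below. In particular, Hypotheses 1 and 2 of [FKP] always hold.*

*(b) Its Green density is $\rho(b)g(w,v)$, where $g$ is the Green function of an operator (2) with*
$$K=\{\chi_+\ge0,\ \chi_-\ge0,\ D\ge0\},\qquad p^-=\tfrac12q_1\cdot x+m_+y_+-\sqrt{\chi_+},\qquad p^+=p^-+D.\tag{5}$$
*Thus Theorem 1 gives its full and minimal Martin boundaries whenever it is transient.*

If $d=1$ and $K$ is not a point, the minimal boundary is two arcs, one arc, or the whole circle, according as $D$ vanishes at neither, one, or both ends of $K$. Theorem 7 of [FKP] is an instance of the first case. The third case occurs for $\Sigma^\pm=\mathrm{Id}$, $q=0$, $\mu^\pm=(1,\mp1)$. If $\mu^-=0$ and $\mu_2^+>0$, the Martin boundary is a segment in every dimension.

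For two layers we also treat exponents $x\in\partial K$. Put $Y=y_++\sqrt{\chi_+}/m_+$. Let $\eta=b/m_\pm$ for $\pm b\ge0$, with positive and negative parts $\eta^+$ and $\eta^-$.

**Theorem 4.** *In the two-layer model, suppose $K$ is not a point, and fix $x\in\partial K$.*

*(a) Suppose $\chi_+(x)>0$ and exactly one of $D(x)$, $\chi_-(x)$ vanishes. Let $\chi\in\{D,\chi_-\}$ be the function that vanishes, and put $n=\nabla\chi(x)$. Let $a=-b\nabla Y(x)-sn$, where $s\to\infty$ and $2\le b=O(s)$. Then, with $S=-b\nabla^2Y(x)-s\nabla^2\chi(x)$,*
$$g(w,v)\sim\frac{h_x^-(w)\,e^{-x\cdot a-bY(x)}}{\sqrt{(2\pi)^{d-1}(n\cdot S^{-1}n)\det S}}\times\begin{cases}1,&\chi=D,\\ \big(2\sqrt\pi\,D(x)^2s^{3/2}\big)^{-1},&\chi=\chi_-.\end{cases}$$

*(b) Suppose $\chi_+(x)=\chi_-(x)=0<D(x)$ and the vectors $\nabla\chi_\pm(x)$ are linearly independent. Let $\omega=-s_+\nabla\chi_+(x)-s_-\nabla\chi_-(x)$ with $s_\pm>0$. Then for each fixed $b$,*
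$$\lim_{r\to\infty}\mathcal M_{(r\omega,b)}=\frac{(1+D(x)\eta^-)\,h_x^++(1+D(x)\eta^+)\,h_x^-}{2+D(x)|\eta|}.$$

In (b), parallel straight lines converge to different non-minimal points, and these points fill an open segment. This requires $d\ge2$. An example is $\Sigma^\pm=\mathrm{Id}_3$, $q=0$, $\mu^\pm=(\pm1,0,\pm1)$, $x=\omega=(0,1)$.

We do not compute exact prefactors in the transition zones between these regimes, as [FKP] do in their planar setting. Theorem 1 does not need them.

**Borrowed ideas.** Lemma 4 uses the Choquet–Deny argument; compare [LP]. Exponential tilting with a local limit estimate goes back to [NS]. Deducing ratio limits from logarithmic asymptotics is an idea of Foley–McDonald [FM] and Ignatiouk-Robert [I1]. Here it is carried out by a convexity argument.

## 2. Preliminaries

The positive constants $c,C$ may change from line to line. We use four standard facts about uniformly elliptic divergence-form operators on $\mathbb R^N$ with bounded measurable coefficients, including lower-order terms as in (2) and (3). None requires the matrix to be symmetric.

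**(F1)** Positive solutions of the equation and of its adjoint satisfy Harnack and Hölder estimates, uniformly on unit balls [GT, Chapter 8].

**(F2)** There is a continuous heat kernel with
$$0<k_t(w,v)\le Ct^{-N/2}e^{Ct-|w-v|^2/(Ct)},\tag{6}$$
and with a Gaussian lower bound for $t\le1$. It represents the unique solution of the Cauchy problem with at most exponential growth [Ar].

**(F3)** The function $g=\int_0^\infty k_t\,dt$ is either identically infinite or finite off the diagonal. It is finite exactly when some positive supersolution is not a solution; this is the subcritical case. Then $g(\cdot,v)$ is the least positive solution of $Lf=-\delta_v$, and $g(w,\cdot)$ solves the adjoint equation off $w$. Moreover, $g$ is the increasing limit of the Dirichlet Green functions of large balls, on which the maximum principle holds [Mu, Pi].

**(F4)** In the subcritical case, the normalised minimal positive solutions belong to the Martin boundary. Every positive solution with $h(0)=1$ is their average under a probability measure [Mu, §1].

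Define
$$\hat g(z;b_0,b)=\int_{\mathbb R^d}e^{z\cdot a}g((0,b_0),(a,b))\,da.$$

**Lemma 1.** *(i) For real $x$, $\hat g(x;\cdot,\cdot)$ is the Green function of $L_x$, finite or not.*

*(ii) If it is finite, $|\hat g(x+i\theta;\cdot,\cdot)|$ is at most the Green function of $L_x-\kappa|\theta|^2$.*

*(iii) For $T>0$, the function $a\mapsto\log\int_T^\infty k_t(0,(a,b))\,dt+|a|^2/(4\kappa T)$ is convex.*

*Proof.* If $f(t,b)$ solves the heat equation for $L_x$, then $e^{x\cdot a}f$ solves it for $L$. By uniqueness in (F2), the horizontal Laplace transform $\hat k_t(x)$ of $k_t$ is the heat kernel of $L_x$. Integration in $t$ gives (i).

The operator $L^\circ=L-\kappa\Delta_a$ is still uniformly elliptic, and $L_x=L^\circ_x+\kappa|x|^2$. Hence $\hat k_t(x)=e^{\kappa t|x|^2}\hat k^\circ_t(x)$. Therefore $k_t$ is the horizontal convolution of $k^\circ_t$ with $(4\pi\kappa t)^{-d/2}e^{-|a|^2/(4\kappa t)}$.

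It follows that $|\hat k_t(x+i\theta)|\le e^{-\kappa t|\theta|^2}\hat k_t(x)$, which gives (ii). For $t\ge T$, the function $a\mapsto |a|^2/(4\kappa T)-|a-a'|^2/(4\kappa t)$ is convex. Mixtures of log-convex functions are log-convex, which gives (iii). ∎

The reflection $b\mapsto-b$ preserves the class (2) and exchanges the signs $\pm$. We use this symmetry freely.

## 3. The convex set

If $u>0$ solves $L_xu=0$, then $P=\text{flux}/u$ solves the Riccati equation
$$P'+\Gamma(b;x,P)=0,\tag{7}$$
where
$$\Gamma(b;x,P)=\zeta\cdot M\zeta+\beta\cdot\zeta+U,\qquad\zeta=\Big(x,\frac{P-M_{21}x}{M_{22}}\Big).$$
Thus $(x,p)\in\mathcal C$ if and only if the solution of (7) with $P(0)=p$ is global. In that case
$$u_{x,p}(b)=\exp\int_0^b\frac{P-M_{21}x}{M_{22}}\,ds.\tag{8}$$

In $(x,P)$, the function $\Gamma$ is a quadratic polynomial with bounded coefficients. Its quadratic part is at least $c(|x|^2+P^2)$, and the coefficient of $P^2$ is $1/M_{22}$.

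Solutions of (7) do not cross. Hence $u_{x,p}(b)$, which is affine in $p$, is strictly increasing along a fibre of $\mathcal C$ if $b>0$ and strictly decreasing if $b<0$.

**Lemma 2.** *(i) Global solutions of (7) satisfy $|x|+\|P\|_\infty\le C$, and $\mathcal C$ is compact.*

*(ii) Let $Q$ be locally Lipschitz with $Q'+\Gamma(b;x,Q)\le0$ a.e. on $\mathbb R$. Then $x\in K$ and $P_x^-\le Q\le P_x^+$.*

*(iii) $\mathcal C$ is convex. Every open segment joining points of two different fibres lies in $\operatorname{int}\mathcal C$.*

*(iv) For every $b$, the functions $x\mapsto\pm P_x^\pm(b)+c|x|^2$ are concave on $K$, and $D_x(b)\ge c\operatorname{dist}(x,\partial K)^2$. Here $c$ does not depend on $b$.*

*Proof.* (i) We have $\Gamma\ge c(|x|^2+P^2)-C$. If $|x|$ is large, then $P'\le-c(1+P^2)$ and $P$ explodes. Where $|P|$ is large, $P'\le-cP^2$. So a large negative value causes explosion forwards, and a large positive value causes explosion backwards. Closedness of $\mathcal C$ follows from the Arzelà–Ascoli theorem.

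(ii) Fix $b_0$ and solve (7) with $P(b_0)=Q(b_0)$. By comparison, $P\ge Q$ to the right of $b_0$ and $P\le Q$ to the left. The inequality $P'\le C$ gives the opposite bounds on compact intervals. So $P$ is global, and it lies between the least and the greatest global solutions, $P_x^-$ and $P_x^+$.

(iii) Let $P_0,P_1$ be global solutions for $x_0,x_1$. For $t\in[0,1]$ put $x_t=(1-t)x_0+tx_1$ and $Q=(1-t)P_0+tP_1$. Uniform convexity of $\Gamma$ gives
$$Q'+\Gamma(b;x_t,Q)\le-ct(1-t)|x_0-x_1|^2.$$
All arguments are bounded, by (i). Hence, for a small $c'>0$, the pair $(x_t+y,Q+\delta)$ satisfies the hypothesis of (ii) for all constants $y,\delta$ with
$$|y|+|\delta|\le c't(1-t)|x_0-x_1|^2.$$
Evaluating at $b=0$ proves (iii).

(iv) In the last step take $y=0$, $P_i=P_{x_i}^\pm$, and the extreme admissible $\delta$. This gives the concavity. For the bound on $D_x$, write $x$ as the midpoint of a segment in $K$ of length $2\operatorname{dist}(x,\partial K)$ and use both signs of $\delta$. ∎

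By (iii), the extreme points of $\mathcal C$ are exactly the endpoints of its fibres. If $K$ has more than one point, it is strictly convex with nonempty interior. In that case $\partial\mathcal C$ is the union of the graphs of $p^\pm$ and the fibres over $\partial K$.

By (8) and (iv), $\Lambda(x,b)+c|b||x|^2$ is concave in $x$, and $|\Lambda(x,b)|\le C|b|$. Together with the strict convexity of $K$, this shows that $x(v)$ is unique.

**Lemma 3.** *$L_x$ is subcritical if and only if $x\in K$ and $p^-(x)<p^+(x)$. In that case*
$$\hat g(x;b_0,b)=\frac{u_x^\pm(b_0)}{u_x^\pm(b)\,D_x(b)}\qquad\text{for }\pm(b-b_0)\ge0.\tag{9}$$

*Proof.* A positive solution of $L_xf=-\delta_b$ is continuous, and its flux jumps by $-1$ at $b$. So it gives solutions $Q_l$ and $Q_r$ of (7), on $(-\infty,b]$ and $[b,\infty)$ respectively, with
$$Q_l(b)-Q_r(b)=1/f(b)>0.$$
The continuation of $Q_l$ to the right stays above $Q_r$ and has derivative at most $C$, so it is global. Likewise $Q_r$ extends globally.

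Conversely, any two global solutions $Q_l>Q_r$ give such an $f$. The least $f$ minimises $f(b)$, so it corresponds to $Q_l=P_x^+$ and $Q_r=P_x^-$. Now apply (F3) and Lemma 1(i). ∎

**Lemma 4.** *If $L$ is subcritical, its normalised minimal positive solutions are exactly the $h_x^\pm$ with $x\in K$.*

*Proof.* Let $h$ be minimal. By (F1), each horizontal translate of $h$ is bounded by a multiple of $h$, so it equals a multiple of $h$. The multiplier is a continuous positive character of $\mathbb R^d$. Hence $h=h_{x,p}$ with $(x,p)\in\mathcal C$. Since $h_{x,p}$ is affine in $p$, minimality forces $p=p^\pm(x)$.

Conversely, (F4) gives $h_x^\pm=\int h_{y,p}\,d\nu(y,p)$, with $\nu$ a probability measure carried by minimal solutions. At $b=0$ this reads $e^{x\cdot a}=\int e^{y\cdot a}d\nu$. So $\nu$ is carried by the fibre over $x$. Its mean is an endpoint of that fibre, so it is a point mass there. Thus $h_x^\pm$ is minimal. ∎

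In particular $\mathcal C\neq\emptyset$. The map $\xi\mapsto h_\xi$ is continuous and injective on the compact set $\mathcal C$, so it is a homeomorphism onto its image.

**Proof of Theorem 1 when $K$ is a point.** By (F4) and Lemma 4, the normalised positive solutions form the point or segment $\{h_\xi:\xi\in\mathcal C\}$. The Martin boundary contains its endpoints. The Martin boundary is also connected: it is the decreasing intersection of the closures, in the Martin compactification, of the connected sets $\{|v|\ge R\}$. Hence it is the whole point or segment. ∎

From now on $K$ has nonempty interior, and we fix $x_0\in\operatorname{int}K$. By Lemma 3, this alone implies that $L$ is subcritical.

## 4. Proof of Theorem 2(c)

Fix a compact set $K_0\subset\operatorname{int}K$. Constants in this section may depend on $K_0$.

**Lemma 5.** *There is $r_0>0$ such that, for $x\in K_0$ and $b\in\mathbb R$, the functions $z\mapsto P_z^\pm(b)$ extend holomorphically to $\{z\in\mathbb C^d:|z-x|<r_0\}$. The extensions are bounded uniformly in $x$ and $b$.*

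*Proof.* We treat $P^+$. Put $\alpha=\partial_P\Gamma(\cdot\,;x,P_x^+)$. Subtracting the equations for $P_x^\pm$ gives $D_x'=-\alpha D_x+D_x^2/M_{22}$. Since $c\le D_x\le C$,
$$e^{-\int_s^b\alpha}=\frac{D_x(b)}{D_x(s)}\,e^{-\int_s^bD_x/M_{22}}\le Ce^{-c(b-s)}\qquad(s\le b).$$
So, for bounded $f$, the function $P_x^++f$ solves (7) with parameter $z$ if and only if
$$f(b)=-\int_{-\infty}^be^{-\int_s^b\alpha}R(s;z,f(s))\,ds,$$
where $R(s;z,f)=\Gamma(s;z,P_x^++f)-\Gamma(s;x,P_x^+)-\alpha f$.

We have $R=O(|z-x|+|f|^2)$ and $\partial_fR=O(|z-x|+|f|)$. Choose first $\delta$ and then $r_0$ small. For $|z-x|<r_0$, the right side is then a uniform contraction of the ball of radius $\delta$ in $C_b(\mathbb R;\mathbb C)$. Its fixed point is holomorphic in $z$.

For real $z$ near $x$ we have $\|P_z^+-P_x^+\|_\infty\le C|z-x|$, because bounded concave functions are locally Lipschitz. After decreasing $r_0$, this difference lies in the ball, so it is the fixed point. ∎

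Let $b>0$. By (8), Lemma 2(iv) and Cauchy's estimates, the eigenvalues of $S=-\nabla_x^2\Lambda(x,b)$ lie in $[cb,Cb]$. The first three $z$-derivatives of $\Lambda$ are $O(b)$ near $x$, and $D_z(b)/D_x(b)=1+O(|z-x|)$. Formula (9) extends to complex $z$ near $x$, since $\hat g$ is holomorphic for $\operatorname{Re}z\in\operatorname{int}K$.

We also need a bound for all imaginary parts. Given $\lambda\ge0$, put $\delta=c\min(\lambda,\sqrt\lambda)$, with $c$ so small that $\alpha\delta+\delta^2/M_{22}\le\lambda$. Then both $P_x^++\delta$ and $P_x^-$ satisfy the hypothesis of Lemma 2(ii) for $L-\lambda$. For that operator, the greatest global solution is therefore at least $P_x^++\delta$, and the least is at most $P_x^-$. Apply (9) to $L-\lambda$ with $\lambda=\kappa|\theta|^2$. Lemma 1(ii) gives
$$|\hat g(x+i\theta;b_0,b)|\le\hat g(x;b_0,b)\,e^{-c(b-b_0)\min(|\theta|^2,|\theta|)}\qquad(b>b_0).\tag{10}$$

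Now let $x=x(v)\in K_0$. Then $a=-\nabla_x\Lambda(x,b)$, so $b$ is comparable to $|v|$. Fourier inversion gives
$$g(w,v)=(2\pi)^{-d}\int_{\mathbb R^d}e^{-z\cdot(a-a_0)}\hat g(z;b_0,b)\,d\theta,\qquad z=x+i\theta.$$
At $\theta=0$ the integrand equals $h_x^+(w)e^{-I(v)}/D_x(b)$. Divide by this value and put $\theta=\vartheta/\sqrt b$. By Taylor's formula, the quotient is $\exp(-\vartheta\cdot S\vartheta/(2b))+o(1)$, uniformly for bounded $\vartheta$. By (10), its modulus is at most $e^{-c\min(|\vartheta|^2,|\vartheta|)}$. Dominated convergence proves (4). ∎

## 5. Proof of Theorem 2(a)

**Step 1: three inequalities.** By (9), $\hat g(x_0;b_0,b_0+1)\le C$ for all $b_0$. Harnack's inequality then gives $g(w,v)\le C$ whenever $|w-v|=1$. The lower bound in (F2) gives $g(w,v)\ge c$ for such pairs.

Put $\bar g(w,v)=g(w,v)$ if $|w-v|\ge1$, and $\bar g(w,v)=1$ otherwise. We claim that
$$|\log\bar g(w,v)-\log\bar g(w',v')|\le C(1+|w-w'|+|v-v'|),\tag{11}$$
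$$\bar g(w,v)\le Ch(w)/h(v)\quad\text{for every positive solution }h,\tag{12}$$
$$\bar g(w,v')\,\bar g(v',v)\le C\bar g(w,v).\tag{13}$$

Inequality (11) follows from Harnack chains that avoid the pole. Inequality (12) holds for $|w-v|\le1$ by Harnack's inequality. It extends to all $w$ by the maximum principle, applied to the Dirichlet Green functions in (F3).

If two of the three points in (13) are within distance 2, then (13) follows from (11) and (12). Otherwise $g(\cdot,v')\le Cg(\cdot,v)/g(v',v)$ on the unit sphere about $v'$, and the same maximum principle extends this to the exterior.

From (12) we get $\log\bar g(0,v)\le-I(v)+C$. It remains to prove the lower bound.

**Step 2: horizontal directions.** Let $\sigma_K(n)=\max_{x\in K}x\cdot n$. We show that
$$\log\bar g(0,(n,0))=-\sigma_K(n)+o(|n|).\tag{14}$$

By (13) and translation invariance, $F(n)=C-\log\bar g(0,(n,0))$ is subadditive for a suitable $C$. By Fekete's lemma and (11), $F(tn)/t$ converges as $t\to\infty$, uniformly for $|n|=1$. The limit is finite and sublinear, so it is the support function of a compact convex set $K'$. By (12), $K\subset K'$.

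If $x\in\operatorname{int}K'$, then (11) shows that $\hat g(x;0,1)<\infty$. So $L_x$ is subcritical, and $x\in K$ by Lemma 3. Hence $K'=K$, which proves (14).

**Step 3: all directions.** For $0<\delta\le\frac12$ put $K_\delta=(1-\delta)K+\delta x_0\subset\operatorname{int}K$. Let $y$ maximise $\Phi_v$ on $K_\delta$, and put $n=\nabla\Phi_v(y)$. Then $y$ maximises $x\mapsto n\cdot x$ on $K_\delta$, so
$$n\cdot(y-x_0)=(1-\delta)\big(\sigma_K(n)-n\cdot x_0\big)\ge c|n|.$$
By concavity, the left side is at most $\Phi_v(y)-\Phi_v(x_0)\le C|v|$. Therefore
$$|n|\le C|v|,\qquad\sigma_K(n)\le n\cdot y+C\delta|v|,$$
with $C$ independent of $\delta$.

The point $v'=(a-n,b)$ satisfies $\nabla\Phi_{v'}(y)=0$. We have
$$\log\bar g(0,v')\ge-\Phi_{v'}(y)-C_\delta\log(2+|b|).$$
For large $|b|$ this follows from (4) with $K_0=K_\delta$. For bounded $b$, the point $v'$ is bounded and it follows from (11).

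Apply (13) with intermediate point $(n,0)$, and use (14):
$$\log\bar g(0,v)\ge-\sigma_K(n)-\Phi_{v'}(y)-o(|v|)\ge-\Phi_v(y)-C\delta|v|-o(|v|).$$
Since $\Phi_v(y)\le I(v)$ and $\delta$ is arbitrary, this proves (a). ∎

## 6. Proof of Theorems 2(b) and 1

The next lemma contains Theorem 2(b). It also allows approximate maximisers, which we need in order to reach every non-minimal point.

**Lemma 6.** *Let $|v_j|\to\infty$. Let $x_j\in K$ satisfy $x_j\to x$ and $\Phi_{v_j}(x_j)=I(v_j)+o(|v_j|)$. If $\mathcal M_{v_j}\to h$, then $h=h_{x,p}$ for some $p\in[p^-(x),p^+(x)]$.*

*Proof.* Write $r=|v_j|$. For $|a_0|\le r/2$ put
$$\psi(a_0)=\log\mathcal M_{v_j}(a_0,0)-x_j\cdot a_0,$$
so that $\psi(0)=0$. By (12), $g((a_0,0),v_j)\le C\exp(x_j\cdot a_0-\Phi_{v_j}(x_j))$. Together with Theorem 2(a), this gives $\psi\le\varepsilon_j^2r$ for some positive numbers $\varepsilon_j\to0$.

By (11), $g((a_0,0),v_j)\ge e^{-Cr}$. By (6), the times $t\le\delta r$ contribute at most $e^{C\delta r-cr/\delta}$ to this Green function when $r$ is large. For a small fixed $\delta$, their relative contribution therefore tends to zero, uniformly in $a_0$.

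By Lemma 1(iii) and translation invariance, it follows that $\psi(a_0)+C_1|a_0|^2/r$ is uniformly within $o(1)$ of a convex function, where $C_1=1/(4\kappa\delta)$.

Fix $a_0\ne0$. Use convexity on the segment from $0$ to $\varepsilon_jr\,a_0/|a_0|$ if $|a_0|\le\varepsilon_jr$, and use $\psi\le\varepsilon_j^2r$ directly otherwise. In both cases
$$\psi(a_0)\le(1+C_1)\varepsilon_j|a_0|+o(1).$$
Hence $h(a_0,0)\le e^{x\cdot a_0}$ for all $a_0$.

By (F4) and Lemma 4, $h=\int h_{y,p}\,d\nu(y,p)$ for a probability measure $\nu$ on $\mathcal C$. We have shown that $\int e^{(y-x)\cdot a_0}d\nu\le1$ for all $a_0$. This forces $y=x$ almost surely, and the claim follows. ∎

**Every Martin limit comes from $\partial\mathcal C$.** Let $\mathcal M_{v_j}\to h$. Pass to a subsequence along which $x(v_j)\to x$ and the last coordinate has constant sign. If $x\in\operatorname{int}K$, then $h=h_x^\pm$ by (4). If $x\in\partial K$, Lemma 6 places $h$ in the fibre over $x$, which is contained in $\partial\mathcal C$.

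**Every point of $\partial\mathcal C$ occurs.** The extreme points occur by Lemma 4 and (F4). So let $x\in\partial K$ and $p^-(x)<p<p^+(x)$.

Let $n$ be an outer unit normal to $K$ at $x$. It is also an outer normal to $K_\delta$ at $x_\delta=(1-\delta)x+\delta x_0$. Consider the continuous path
$$v(b)=\big((R-|b|)n-\nabla_x\Lambda(x_\delta,b),\ b\big),\qquad -R\le b\le R.$$
Since $|\nabla_x\Lambda(x_\delta,b)|\le C_\delta|b|$, this path stays at distance at least $c_\delta R$ from the origin.

At each of its points, $\nabla\Phi_v(x_\delta)=(R-|b|)n$. So $x_\delta$ maximises $\Phi_v$ on $K_\delta$. By concavity,
$$\Phi_v(x_\delta)\ge(1-\delta)I(v)+\delta\Phi_v(x_0)\ge I(v)-C\delta|v|.\tag{15}$$

At the two ends of the path the gradient vanishes, so $x(v(\pm R))=x_\delta$. By (4),
$$\mathcal M_{v(\pm R)}(0,1)\to u_{x_\delta}^\pm(1)\qquad(R\to\infty).$$
Concavity of $p^+$ and convexity of $p^-$ give $\liminf_{\delta\to0}p^+(x_\delta)\ge p^+(x)$ and $\limsup_{\delta\to0}p^-(x_\delta)\le p^-(x)$. Thus, for small $\delta$,
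$$u_{x_\delta}^-(1)<u_{x,p}(1)<u_{x_\delta}^+(1).$$
For large $R$, the intermediate value theorem now gives a point $v_\delta$ on the path with $|v_\delta|\ge1/\delta$ and $\mathcal M_{v_\delta}(0,1)=u_{x,p}(1)$.

Let $\delta\to0$. By (15) and Lemma 6, every limit point of $\mathcal M_{v_\delta}$ is some $h_{x,p'}$. It satisfies $u_{x,p'}(1)=u_{x,p}(1)$, so $p'=p$. This completes the proof of Theorem 1. ∎

## 7. The two-layer model

### Proof of Theorem 3

As in [FKP], the scalar equation for $B$ has a solution by [LG], and $A$ is obtained by integration. On $\{\pm b>0\}$ define
$$M=\begin{pmatrix}\frac12\rho\Sigma_{11}^\pm&\rho\Sigma_{12}^\pm\mp\frac12q_1\\ \pm\frac12q_1^{\mathsf T}&m_\pm\end{pmatrix},\qquad\beta=\rho\mu^\pm,\qquad U=0.$$
The symmetric part of $M$ is $\frac12\rho\Sigma^\pm$. So $L$ is uniformly elliptic, and $\rho^{-1}L$ is the generator of $X$ off the interface.

In the coordinates $\tilde v=(a,\rho(b)b)$, the operator $\rho^{-1}L$ again has the form (2). Its matrix is $\rho^{-1}TMT$, where $T=\operatorname{diag}(\mathrm{Id}_d,\rho)$. Let $\tilde k_t$ be its heat kernel and put
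$$\pi_t(w,v)=\tilde k_t(\tilde w,\tilde v)\rho(b).$$
This kernel has total mass one and satisfies (6). The transformed operator has the same bilinear form as $L$, so $\int_0^\infty\pi_t\,dt=\rho(b)g$.

We identify $\pi_t$ with the transition density of $X$. Let $F=e^{i\theta\cdot a}\varphi(b)$ with $\varphi\in C_c(\mathbb R)$, and let $\lambda>0$. The function $f=\int_0^\infty e^{-\lambda t}\pi_tF\,dt$ is a bounded weak solution of $\lambda f-\rho^{-1}Lf=F$. By translation invariance, $f=e^{i\theta\cdot a}\psi(b)$. Hence $\psi$ is continuous, is $C^2$ on each closed half-line, and has continuous flux:
$$m_+\psi'(0+)-m_-\psi'(0-)+i(\theta\cdot q_1)\psi(0)=0.$$

Up to the factor $e^{i\theta\cdot A_t}$, the left side is the coefficient of $dL_t^0$ in the Itô–Tanaka formula for $f(X_t)$. So
$$e^{-\lambda t}f(X_t)+\int_0^te^{-\lambda s}F(X_s)\,ds$$
is a bounded martingale. For every finite stopping time $\tau$ it follows that
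$$f(X_\tau)=\mathbb E\Big[\int_0^\infty e^{-\lambda t}F(X_{\tau+t})\,dt\,\Big|\,\mathcal F_\tau\Big].$$
By uniqueness of Laplace and Fourier transforms, the conditional density of $X_{\tau+t}$ is $\pi_t(X_\tau,\cdot)$. This proves (a). The factor $\rho(b)$ cancels in the Martin kernel.

On $b>0$ the characteristic roots of $L_x$ are $y_+\pm\sqrt{\chi_+}/m_+$. The function $u_{x,p}$ is positive there exactly when these roots are real and $u_{x,p}'(0+)$ is at least the smaller one. This means
$$\chi_+\ge0,\qquad p\ge\tfrac12q_1\cdot x+m_+y_+-\sqrt{\chi_+}.$$
Similarly, positivity on $b<0$ means
$$\chi_-\ge0,\qquad p\le-\tfrac12q_1\cdot x+m_-y_-+\sqrt{\chi_-}.$$
This proves (5). ∎

### Proof of Theorem 4

Let $g_0$ be the Green function with Dirichlet condition on the interface. Put $\phi_z(b)=by_\pm(z)$ for $\pm b\ge0$, and define $\eta_0$ from $b_0$ as $\eta$ is defined from $b$. For $b\ge0$,
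$$u_z^-=e^{\phi_z-\eta\sqrt{\chi_+}},\qquad u_z^+=u_z^-+D(z)e^{\phi_z}\frac{\sinh(\eta\sqrt{\chi_+})}{\sqrt{\chi_+}},\qquad u_z^+u_z^-D_z=D(z)e^{2\phi_z}.$$
The symmetric formulas hold for $b\le0$. Insert these in (9). The $\sinh$ term gives the Dirichlet Green function of $L_z$ on a half-line, which is $\hat g_0$. So for $\operatorname{Re}z\in\operatorname{int}K$,
$$(\hat g-\hat g_0)(z;b_0,b)=\frac{e^{\phi_z(b_0)-\phi_z(b)}}{D(z)}\,e^{-(\eta_0^++\eta^+)\sqrt{\chi_+(z)}-(\eta_0^-+\eta^-)\sqrt{\chi_-(z)}}.\tag{16}$$

On the upper half-space, $g_0$ is at most the Green function of the homogeneous upper medium. Applying (12) to that medium gives, for bounded $w$ and large $|v|$,
$$g_0(w,v)\le Ce^{-y\cdot a-bY(y)}\qquad(b\ge0,\ \chi_+(y)\ge0).\tag{17}$$
The symmetric bound holds on the lower half-space.

**Part (a).** It suffices to treat $0\le b_0\le1$. Indeed, every limit point of $\mathcal M_v$ is some $h_\xi$, and $h_\xi$ is determined by its values on this slab.

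Put $I_0=x\cdot a+bY(x)$. We have $n\ne0$, because $\chi$ is concave, vanishes at $x$, and is positive on $\operatorname{int}K$. Taking $y=x-\delta n$ in (17), with $\delta$ small, gives $g_0=O(e^{-I_0-cs})$. This is negligible.

Let $O$ be a small real ball about $x$. For $\operatorname{Re}z\in O\cap\operatorname{int}K$ we have
$$\frac1{D(z)}=\int_0^\infty F(t,z)e^{-t\chi(z)}dt.$$
Here $F=1$ if $\chi=D$. If $\chi=\chi_-$, then
$$F(t,z)=\frac1{2\sqrt\pi\,t^{3/2}}\int_0^\infty l\,e^{-lN(z)-l^2/(4t)}\,dl,\qquad N=\ell+\sqrt{\chi_+}.$$
This follows from the identity $e^{-l\sqrt\chi}=\int_0^\infty\frac{l}{2\sqrt\pi\,t^{3/2}}e^{-l^2/(4t)-t\chi}dt$.

In the second case $\operatorname{Re}N\ge c$ whenever $\operatorname{Re}z\in O$. Hence $|F|\le CF_*(t)$ with $F_*=\min(t^{-1/2},t^{-3/2})$. Also $t^{3/2}F(t,z)\to(2\sqrt\pi D(x)^2)^{-1}$ as $t\to\infty$ and $z\to x$. In the first case put $F_*=1$.

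Let $\Psi_t(z)=z\cdot a+bY(z)+t\chi(z)$. We have $\operatorname{Re}\chi_\pm(y+i\theta)\ge\chi_\pm(y)+c|\theta|^2$, and $\operatorname{Re}\sqrt\zeta\ge\sqrt{\operatorname{Re}\zeta}$ when $\operatorname{Re}\zeta\ge0$. Therefore, for $y\in O$,
$$\operatorname{Re}\Psi_t(y+i\theta)\ge\Psi_t(y)+c(b+t)\min(|\theta|^2,|\theta|).$$
By (16), Fourier inversion and Fubini's theorem, $g-g_0=\int_0^\infty J(t)\,dt$, where
$$J(t)=(2\pi)^{-d}\int F(t,z)\,e^{z\cdot a_0+\phi_z(b_0)-\eta_0\sqrt{\chi_+(z)}}\,e^{-\Psi_t(z)}\,d\theta,\qquad z=y+i\theta.$$
By Cauchy's theorem, $J(t)$ does not depend on $y\in O$.

Note that $\Psi_t(x)=I_0$, $\nabla\Psi_t(x)=(t-s)n$, and $\nabla^2\Psi_t=O(s+t)$ on $O$. The choice $y=x+\delta\frac{t-s}{t+s}n$, with $\delta$ small, gives
$$|J(t)|\le CF_*(t)(1+t)^{-d/2}e^{-I_0-c(t-s)^2/(t+s)}.$$
For $t=s+\tau\sqrt s$ with $\tau$ bounded, take $y=x$ and rescale $\theta$ by $\sqrt s$, as in Section 4. This gives
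$$J(t)\sim\frac{F(s,x)\,h_x^-(w)\,e^{-I_0}}{\sqrt{\det(2\pi S)}}\,e^{-\frac12(t-s)^2\,n\cdot S^{-1}n}.$$
The preceding bound shows that $t\le s/2$ is negligible, and it gives domination in $\tau$ on the remaining range. Integrating the Gaussian proves (a).

**Part (b).** The vector $\omega$ is an outer normal to $K$ at $x$, so $I(r\omega,b)=r\,x\cdot\omega+O(1)$. Thus Lemma 6 applies with $x_j=x$. On the other hand, $\omega$ is not normal at $x$ to either ellipsoid $\{\chi_\pm\ge0\}$. By (17) and Theorem 2(a), $g_0/g\to0$ along these lines.

By (F1), every sequence $r\to\infty$ has a subsequence along which
$$G(b_0,b)=\lim\frac{g((0,b_0),(r\omega,b))}{g(0,(r\omega,0))}$$
exists for all $b_0,b$. By Lemma 6, replacing $r\omega$ by $r\omega-a'$ in the numerator multiplies this limit by $e^{x\cdot a'}$.

Since $\phi_z$ is affine in $z$, the factor $e^{\phi_z(b_0)-\phi_z(b)}$ in (16) acts on the inverse transform as a constant times a horizontal translation. Its effect on the limit is therefore multiplication by $e^{\phi_x(b_0)-\phi_x(b)}$. Consequently
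$$H(\eta_0,\eta):=e^{\phi_x(b)-\phi_x(b_0)}G(b_0,b)$$
depends only on the pair $(\eta_0^++\eta^+,\ \eta_0^-+\eta^-)$. In particular $H$ is symmetric.

Write $D=D(x)$. By Lemma 6, $G(\cdot,b)$ is a linear combination of the two functions $u_x^\pm(b_0)=e^{\phi_x(b_0)}(1+D\eta_0^\pm)$. Symmetry then gives
$$H(\eta_0,\eta)=\sum_{i,j\in\{+,-\}}c_{ij}(1+D\eta_0^i)(1+D\eta^j),\qquad c_{+-}=c_{-+}.$$
For $\eta_0,\eta>0$, this depends only on $\eta_0+\eta$. So the coefficient $c_{++}D^2$ of $\eta_0\eta$ vanishes. Likewise $c_{--}=0$, and $H(0,0)=1$ gives $c_{+-}=\frac12$.

The limit of $\mathcal M_{(r\omega,b)}(w)$ is $e^{x\cdot a_0}G(b_0,b)/G(0,b)$, which is the stated function. It does not depend on the subsequence. ∎
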